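\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\U}{\mathfrak U}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Existence of supersingular representations: a short proof]{A short proof of the existence of supersingular representations of simple $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

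\begin{document}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

We give a short and uniform proof that every absolutely simple adjoint $p$-adic group $G$ other than $PGL_2(\Qp)$ has an irreducible admissible supercuspidal representation over each field of characteristic $p$. The representation is found in the functions on a compact quotient $\Gamma\backslash G$, taken modulo the constants. It comes from an additive character of a pro-$p$ Iwahori subgroup.

\section{Introduction}\label{S intro}

We fix a finite extension $F$ of $\Qp$, a connected absolutely simple adjoint $F$-group $\mathbf G$, and a field $C$ of characteristic $p$ with algebraic closure $C^{alg}$. We put $G=\mathbf G(F)$, and similarly for other $F$-groups. All representations are smooth.

\bigskip
An irreducible admissible $C$-representation of $G$ is \emph{supercuspidal} when it is not a subquotient of any $\ind_P^G\sigma$, where $P\neq G$ is a parabolic subgroup and $\sigma$ is an irreducible admissible $C$-representation of its Levi quotient. The classification of \cite{AHHV}, \cite{HV} takes such representations as its building blocks, but does not show that there are any.

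\bigskip
Their existence was established for $GL_2(\Qp)$ by Barthel--Livn\'e and Breuil \cite{BL}, \cite{Breuil}, and for $GL_2(F)$ by Pa\v sk\=unas \cite{Pas}. The main theorem of Vign\'eras's preprint \cite[Thm.~1.1]{Vig} asserts it for every $G$ as above, except the groups $PGL_m(D)$ over a division algebra $D$ ($m\geq 2$) and the ramified unitary groups in three variables. Herzig, Kozio\l{} and Vign\'eras \cite{HKV} then treated all reductive groups over $F$. For most simple groups, both papers choose a complex discrete series according to the type of $G$, embed it in the functions on some $\Gamma\backslash G$ by a limit multiplicity formula, and reduce modulo $p$. For the other groups, \cite{HKV} uses coefficient systems on a tree, or automorphic forms and Galois representations.

\bigskip
The group $G$ has a discrete cocompact subgroup \cite{BH}. Such a subgroup is finitely generated, so it has a torsion-free subgroup of finite index by Selberg's lemma. Let $\Gamma$ be \emph{any} torsion-free discrete cocompact subgroup of $G$. Let $V$ be the space of locally constant functions $\Gamma\backslash G\to C$, on which $G$ acts by right translation. It is admissible, and the constant functions form a trivial subrepresentation $C\subset V$.

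\begin{theorem}\label{thm main}
Assume that $(F,\mathbf G)$ is not $(\Qp,\mathbf{PGL}_2)$. Then $G$ has an irreducible admissible supercuspidal $C$-representation. More precisely, $V$ has such a subquotient.
\end{theorem}

This contains \cite[Thm.~1.1]{Vig}, and also covers all the groups excluded there except $PGL_2(\Qp)$. If $\mathbf G$ is anisotropic, the trivial representation is supercuspidal and there is nothing to prove. \emph{From now on $\mathbf G$ is isotropic and $(F,\mathbf G)\neq(\Qp,\mathbf{PGL}_2)$.}

Let $\U$ be a pro-$p$ Iwahori subgroup of $G$ and $H_C$ its Hecke algebra over $C$. An element of an $H_C$-module is supersingular when certain central elements act nilpotently on it (Definition~\ref{def ss}). The theorem rests on two propositions. The first is the criterion of Ollivier and Vign\'eras \cite{OV}, which we descend from $C^{alg}$ to $C$ in \S\ref{S crit}.

\begin{proposition}\label{prop crit}{\rm [Supercuspidality criterion]}
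Let $\pi$ be an irreducible admissible $C$-representation of $G$. If $\pi^\U$ has a non-zero supersingular element, then $\pi$ is supercuspidal.
\end{proposition}

\begin{proposition}\label{prop Gamma}
The $H_C$-module $(V/C)^\U$ has a non-zero supersingular element.
\end{proposition}

We also use the following consequence of the noetherianity of Iwasawa algebras.

\begin{fact}\label{fact adm}{\rm \cite[\S4]{Hen}}
For a reductive group over $F$ and a coefficient field of characteristic $p$, every subquotient of an admissible representation is admissible.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $v\in (V/C)^\U$ be non-zero and supersingular. The subrepresentation of $V/C$ generated by $v$ has an irreducible quotient $\pi$, which is admissible by Fact~\ref{fact adm}. The image of $v$ in $\pi^\U$ is non-zero and supersingular, so Proposition~\ref{prop crit} applies.
\end{proof}

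This last step is that of \cite{Vig}. The simplification comes from using $V/C$ in place of $V$. For every additive character $\psi:\U\to C$ there is a function $f\in V$ with $f(xu)=f(x)+\psi(u)$ for $u\in\U$, and such a function is $\U$-invariant modulo the constants. Hence the space $H^1(\U,C)$ of additive characters is a quotient of $(V/C)^\U$, and it is enough to find a supersingular element in this space, which does not depend on $\Gamma$. Hecke operators act on it through corestriction maps. We show in \S\ref{S cor} that almost all of them vanish, essentially because the transfer from $\mathbb Z_p^d$ to $p\mathbb Z_p^d$ is zero modulo $p$ when $d\geq 2$. Here $d$ is the dimension over $\Qp$ of a unipotent radical, which is why $PGL_2(\Qp)$ is excluded. This vanishing leaves only supersingular constituents and constituents of trivial type (\S\ref{S ss}), and one explicit character shows that they are not all of trivial type (\S\ref{S Gamma}).

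The proof uses no complex representations, no limit multiplicities, no integral structures and no list of simple groups. Besides textbook material and the structure theory of \S\ref{S Hecke}, it quotes \cite{BH} and Facts~\ref{fact adm}, \ref{fact ss}, \ref{fact OV} and \ref{fact length}. The proofs in \cite{Vig} and \cite{HKV} rely on these results too.

\bigskip
The presence of supersingular modules in pro-$p$ Iwahori cohomology is not a new observation. After work of Breuil and Pa\v sk\=unas on $GL_2$ \cite[\S7]{BP}, Kozio\l{} computed the $H_C$-module $H^1(\U,C)$ for split groups with irreducible root system and $p\geq5$ \cite{Koz1}. For the same groups he showed that the first cohomology of a principal series has a supersingular subquotient, except in type $A_1$ over $\Qp$ \cite{Koz2}. These are the closest precedents for Proposition~\ref{prop key} below. For $GL_2(F)$, Hu \cite{Hu} found supersingular representations in the quotient of certain admissible representations by their socle. What we add is an argument for $H^1(\U,C)$ that works for all $p$ and for non-split groups, and its application to the existence problem.

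\section{Pro-$p$ Iwahori Hecke ring}\label{S Hecke}

This section fixes notation and recalls standard material from \cite{Vig1}; see also \cite[\S2]{OV}.

Let $\mathbf T$ be a maximal $F$-split torus of $\mathbf G$, with centralizer $\mathbf Z$, normalizer $\mathbf N$, root system $\Phi$ and cocharacter group $X_*(T)$. We take for $\U$ the pro-$p$ Sylow subgroup of the Iwahori subgroup attached to an alcove in the apartment of $\mathbf T$. Let $Z_0$ be the parahoric subgroup of $Z$ and $Z_1=Z\cap\U$. The group $Z_k=Z_0/Z_1$ is finite and commutative, of order prime to $p$. The group $W(1)=N/Z_1$ parametrizes $\U\backslash G/\U$, and the elements $\mu(p)$, for $\mu\in X_*(T)$, form a subgroup of finite index in it.

The reflections in the walls of the alcove give an affine Coxeter system $(W,S)$, which is infinite and irreducible. We have $W(1)/Z_k=W\rtimes\Omega$, where $\Omega$ normalizes $S$. The length $\ell$ of $(W,S)$ extends to $W(1)$, the elements of length $0$ being those above $\Omega$.

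Each affine root $a$ of $(W,S)$ has a root subgroup $U_a\subset G$, and $nU_an^{-1}=U_{n(a)}$ for $n\in N$. The group $\U$ is generated by $Z_1$ and the $U_a$ with $a$ positive. Each $s\in S$ is the reflection in a positive affine root $a_s$, and it permutes the other positive affine roots. The subgroup
$$\mathfrak P_s=\langle \U,U_{-a_s}\rangle$$
is compact and open, and contains a lift $n_s\in N$ of $s$, which does not normalize $\U$. Put $Z_s=(\mathfrak P_s\cap Z_0)/Z_1$. The double cosets of $\U$ in $\mathfrak P_s$ are those of $t$ and $tn_s$, for $t\in Z_s$.

\medskip
The Hecke ring $H$ of $(G,\U)$ has as a basis the characteristic functions $T_w$ of the double cosets $\U w\U$, for $w\in W(1)$. We write $T_s=T_{n_s}$. In $H_C=C\otimes H$ we have the braid relations $T_wT_{w'}=T_{ww'}$ when $\ell(ww')=\ell(w)+\ell(w')$, and the quadratic relations
\begin{equation}\label{eq quad}
T_s^2=c_sT_s=T_sc_s,\qquad c_s=-|Z_s|^{-1}\sum_{t\in Z_s}T_t .
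\end{equation}
The characteristic function of $\mathfrak P_s$ is therefore
\begin{equation}\label{eq Theta}
\Theta_s=-|Z_s|\,c_s(1+T_s).
\end{equation}
The $T_t$ ($t\in Z_k$) and the $T_s$ ($s\in S$) generate the affine subalgebra $H_C^{\rm aff}$, and $H_C$ is the sum of the $H_C^{\rm aff}T_\omega$ with $\ell(\omega)=0$. Conjugation by such a $T_\omega$ permutes the $T_t$, and permutes the $T_s$ up to factors $T_t$.

\medskip
For a $C$-representation $X$ of $G$, the space $X^\U$ is a right $H_C$-module: the characteristic function of $D$ acts by $v\mapsto\sum_{x\in\U\backslash D}x^{-1}v$. The derived functors of $X\mapsto X^\U$ are the continuous cohomology groups $H^i(\U,X)$. So these are right $H_C$-modules, and the connecting maps are $H_C$-linear. The following formulas are clear for $i=0$, hence hold for all $v\in H^i(\U,X)$:
\begin{equation}\label{eq action}
vT_{g^{-1}}=\cores_{\U\cap g\U g^{-1}}^{\U}\res^{g\U g^{-1}}_{\U\cap g\U g^{-1}}(g_*v)\quad (g\in N),
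\qquad
v\Theta_s=\res^{\mathfrak P_s}_{\U}\cores_{\U}^{\mathfrak P_s}(v).
\end{equation}

For a compact open subgroup $K$ of $G$, the space $H^1(K,C)$ consists of the \emph{additive characters} of $K$, that is, the homomorphisms $K\to (C,+)$ with open kernel. It equals $C\otimes H^1(K,\mathbb F_p)$, and is finite dimensional because $K$ is topologically finitely generated. On additive characters, corestriction is composition with the transfer.

\section{Supersingular modules}\label{S ss}

To each $\mu\in X_*(T)$ is attached a central element $z_\mu$ of $H$, the sum of the Bernstein elements over the Weyl orbit of $\mu$ \cite{Vig3}. We shall not need its expression.

\begin{definition}\label{def ss}
An element of a right $H_C$-module $M$ is \emph{supersingular} if, for each $\mu\neq0$, it is killed by a power of $z_\mu$. These elements form a submodule $M^{\sing}$. The module $M$ is supersingular if $M=M^{\sing}$.
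\end{definition}

On finite dimensional modules, the functor $M\mapsto M^{\sing}$ is exact and commutes with extension of $C$. This is the Fitting decomposition for the commuting operators $z_\mu$.

The simple supersingular modules were described by Ollivier for split groups \cite{Oll} and by Vign\'eras in general. Since $(W,S)$ is irreducible, their result gives the following.

\begin{fact}\label{fact ss}{\rm (\cite[Thm.~1.6]{Vig3}, recalled in \cite[\S2]{Abe})}
Assume that $C$ is algebraically closed. Let $M$ be a finite dimensional simple right $H_C$-module containing an eigenvector of $H_C^{\rm aff}$, with character $\chi$. Then $M$ is supersingular, unless $\chi$ is

- of sign type: $\chi(T_s)\neq0$ for all $s\in S$, or

- of trivial type: $\chi(T_s)=0$ and $\chi(c_s)\neq0$ for all $s\in S$.
\end{fact}

We use it through the next lemma. For related criteria in terms of elements of large length, see \cite{HN}.

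\begin{lemma}\label{lem Theta}
Assume that $C$ is algebraically closed. Let $M$ be a finite dimensional right $H_C$-module killed by all but finitely many $T_w$. If $M^{\sing}=0$, then every $\Theta_s$ acts bijectively on $M$.
\end{lemma}

\begin{proof}
The hypotheses pass to subquotients, so we may suppose that $M$ is simple. Take $w$ of maximal length with $MT_w\neq0$. As $Z_k$ acts diagonalizably, there is a $Z_k$-eigenvector $m$ with $v:=mT_w\neq0$. The vector $v$ is again a $Z_k$-eigenvector. For $s\in S$, the braid relations and \eqref{eq quad} give
$$vT_s=\begin{cases} mT_{wn_s}=0&\text{if }\ell(wn_s)>\ell(w),\\ vc_s&\text{if }\ell(wn_s)<\ell(w).\end{cases}$$
The first case occurs for some $s$, because $W$ is infinite. Thus $v$ is an eigenvector of $H_C^{\rm aff}$ killed by some $T_s$. The same is then true of the vectors $vT_\omega$ with $\ell(\omega)=0$, and they span $vH_C=M$. Their characters are not of sign type, so they are of trivial type by Fact~\ref{fact ss}. By \eqref{eq Theta}, each $\Theta_s$ multiplies each of these vectors by a non-zero scalar.
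\end{proof}

\section{Corestriction of additive characters}\label{S cor}

The aim of this section is the following vanishing statement.

\begin{proposition}\label{prop vanish}
All but finitely many $T_w$ act by zero on $H^1(\U,C)$.
\end{proposition}

Let $\mathfrak g$ be the Lie algebra of $\mathbf G$, viewed as a $\Qp$-vector space. The logarithm, with values in $\mathfrak g$, is defined and continuous on every compact subgroup of $G$, and it commutes with conjugation \cite[III, \S7]{Bki}. Choose a $\U$-stable $\mathbb Z_p$-lattice $\mathfrak l\subset\mathfrak g$. After multiplying $\mathfrak l$ by a large power of $p$, the Campbell--Hausdorff formula shows that the sets $K_j=\exp(p^j\mathfrak l)$, for $j\geq0$, are open normal subgroups of $\U$, and that
\begin{equation}\label{eq K}
K_{j+1}=\{x^p\mid x\in K_j\},\qquad \log:K_0/K_3\to\mathfrak l/p^3\mathfrak l\ \text{ is a group isomorphism}.
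\end{equation}

\begin{lemma}\label{lem cor}
Let $L$ be an open subgroup of $\U$ and put $A_j=K_j(K_0\cap L)$. If the indices $[A_0:A_1]$ and $[A_1:A_2]$ are at least $p^2$, then $\cores_L^\U:H^1(L,C)\to H^1(\U,C)$ is zero.
\end{lemma}

\begin{proof}
Put $L_j=K_jL$. Then $K_0\cap L_j=A_j$, and the natural map $A_j/A_{j+1}\to L_j/L_{j+1}$ is bijective. Since $L\subset L_2\subset L_1\subset L_0\subset\U$, it suffices to show that $\cores_{L_2}^{L_0}$ is zero. Let $\psi$ be an additive character of $L_2$ and $\phi=\cores_{L_2}^{L_1}\psi$. By \eqref{eq K}, $\psi$ vanishes on $K_3$.

We first show that $\phi$ vanishes on $A_1$. Let $R\subset A_1$ be a set of representatives of $A_1/A_2$, hence of $L_1/L_2$. Its cardinality $i$ is divisible by $p^2$. For $x\in A_1$ and $r\in R$, write $xr=r'y_r$ with $r'\in R$ and $y_r\in A_2$. By definition of the transfer, $\phi(x)=\psi(\prod_r y_r)$. As $K_0/K_3$ is commutative and $r\mapsto r'$ is a permutation of $R$, we have $\prod_r y_r\equiv x^i$ modulo $K_3$. Moreover $x^p\in A_2$, because $A_1/A_2$ is a quotient of $K_1/K_2$. Hence
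$$\phi(x)=\psi(x^i)=(i/p)\,\psi(x^p)=0.$$

So $\phi$ factors through $L_1/A_1\simeq L_0/K_0$, and is the restriction of an additive character $\tilde\phi$ of $L_0$. It follows that $\cores_{L_1}^{L_0}\phi=[L_0:L_1]\,\tilde\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop vanish}]
There is a finite set $Y\subset N$ such that every element of $W(1)$ has a representative $g=\mu(p)y$ with $\mu\in X_*(T)$ and $y\in Y$. By \eqref{eq action}, it suffices to check that $L=\U\cap g\U g^{-1}$ satisfies the hypothesis of Lemma~\ref{lem cor} when $\mu$ lies outside a finite set.

The set $\mathfrak b=\bigcup_{y\in Y}\log(y\U y^{-1})$ is compact, and $\log L\subset\Ad(\mu(p))\mathfrak b$. For $X\in\mathfrak g$ and $\alpha\in\Phi$, let $X_\alpha$ be the component of $X$ of weight $\alpha$ under $T$. Fix an integer $e\geq1$ such that
\begin{equation}\label{eq e}
p^eX_\alpha\in p^2\mathfrak l\qquad\text{for all }X\in\mathfrak b,\ \alpha\in\Phi .
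\end{equation}
Choose a basis $\Delta$ of $\Phi$ for which $\mu$ is dominant. As $\mathbf G$ is semisimple, after excluding finitely many $\mu$ we have $\langle\beta,\mu\rangle\geq e$ for some $\beta\in\Delta$. Let $\mathfrak n$ be the Lie algebra of the unipotent radical of the maximal parabolic subgroup defined by $\Delta\setminus\{\beta\}$. Every root $\alpha$ occurring in $\mathfrak n$ satisfies $\langle\alpha,\mu\rangle\geq e$.

We have $\dim_{\Qp}\mathfrak n\geq2$. Indeed, over an algebraic closure of $F$, the unipotent radical of a proper parabolic subgroup contains the root groups of a simple root and of the highest root. These two roots are distinct unless the absolute type is $A_1$. In that case the isotropic group $\mathbf G$ is $\mathbf{PGL}_2$, so $F\neq\Qp$ by assumption.

Let $\pr:\mathfrak g\to\mathfrak n$ be the $T$-equivariant projection, and let $\mathfrak m=\pr(\mathfrak l)$, a lattice in $\mathfrak n$. By \eqref{eq K}, the map $\pr\circ\log$ induces a group homomorphism
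$$\lambda:K_0\to\mathfrak m/p^2\mathfrak m .$$
For $X\in\mathfrak b$, the element $\pr(\Ad(\mu(p))X)$ is the sum of the $p^{\langle\alpha,\mu\rangle}X_\alpha$ over the roots $\alpha$ of $\mathfrak n$. By \eqref{eq e} it lies in $p^2\mathfrak l\cap\mathfrak n\subset p^2\mathfrak m$. Hence $\lambda$ vanishes on $K_0\cap L$, and $\lambda(A_j)=p^j\mathfrak m/p^2\mathfrak m$ for $j=0,1,2$. Therefore $[A_j:A_{j+1}]\geq[\mathfrak m:p\mathfrak m]\geq p^2$ for $j=0,1$.
\end{proof}

\section{Supersingular elements via discrete cocompact subgroups}\label{S Gamma}

We now find a supersingular additive character, and then lift it to $V/C$.

\begin{proposition}\label{prop key}{\rm [Key result]}
The $H_C$-module $H^1(\U,C)$ has a non-zero supersingular element.
\end{proposition}

\begin{proof}
We may suppose that $C$ is algebraically closed. Assume that $H^1(\U,C)^{\sing}=0$. By Proposition~\ref{prop vanish} and Lemma~\ref{lem Theta}, each $\Theta_s$ is surjective on $H^1(\U,C)$. By \eqref{eq action}, every additive character of $\U$ then extends to every $\mathfrak P_s$. We show that this is false.

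Choose $s,s'\in S$ which do not commute. The group $\U\cap n_{s'}\U n_{s'}^{-1}$ is a proper open subgroup of the pro-$p$ group $\U$, so it lies in the kernel of a non-zero additive character $\psi$. This subgroup contains $Z_1$ and the $U_a$ for all positive $a\neq a_{s'}$. Hence $\psi(u)\neq0$ for some $u\in U_{a_{s'}}$. The affine root $s(a_{s'})$ is positive since $s\neq s'$, and it differs from $a_{s'}$ since $ss's\neq s'$. As $n_sun_s^{-1}\in U_{s(a_{s'})}$, we get
$$\psi(n_sun_s^{-1})=0\neq\psi(u).$$
So $\psi$ does not extend to an additive character of $\mathfrak P_s$, which contains $n_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop Gamma}]
The sequence $0\to C\to V\to V/C\to0$ gives an $H_C$-linear connecting map
$$\partial:(V/C)^\U\to H^1(\U,C),$$
which sends the class of $f\in V$ to the character $u\mapsto uf-f$. Since $\Gamma$ is discrete, torsion-free and cocompact, $\U$ acts freely on $\Gamma\backslash G$ with finitely many open orbits $x_1\U,\dots,x_h\U$. Given $\psi\in H^1(\U,C)$, define $f\in V$ by $f(x_iu)=\psi(u)$. Then $uf-f$ is the constant $\psi(u)$ for all $u\in\U$. Hence $\partial$ is surjective.

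The module $(V/C)^\U$ is finite dimensional by Fact~\ref{fact adm}. So $\partial$ remains surjective on supersingular parts, and Proposition~\ref{prop key} concludes the proof.
\end{proof}

\section{Supercuspidality criterion}\label{S crit}

It remains to prove Proposition~\ref{prop crit}. The statement is already in \cite{Vig} and \cite{HKV}; we deduce it here from two published results.

\begin{fact}\label{fact OV}{\rm \cite[Theorem in \S1.6]{OV}}
An irreducible admissible $C^{alg}$-representation $\rho$ of $G$ is supercuspidal if the $H_{C^{alg}}$-module $\rho^\U$ has a non-zero supersingular subquotient.
\end{fact}

\begin{fact}\label{fact length}{\rm \cite[Thm.~I.1 and Thm.~III.4]{HV}}
If $\sigma$ is an irreducible admissible $C$-representation of a reductive group over $F$, then $\sigma_{C^{alg}}=C^{alg}\otimes_C\sigma$ has finite length.
\end{fact}

\begin{proof}[Proof of Proposition \ref{prop crit}]
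Let $v\in\pi^\U$ be non-zero and supersingular. The admissible representation $\pi_{C^{alg}}$ is generated by $1\otimes v$. It therefore has an irreducible quotient $\rho$, and the image of $1\otimes v$ in $\rho^\U$ is non-zero and supersingular. By Facts~\ref{fact adm} and \ref{fact OV}, $\rho$ is admissible and supercuspidal.

Suppose that $\pi$ is a subquotient of $\ind_P^G\sigma$, with $P\neq G$ and $\sigma$ irreducible admissible. Parabolic induction commutes with scalar extension, so $\rho$ is a subquotient of $\ind_P^G(\sigma_{C^{alg}})$. It is also exact, so by Fact~\ref{fact length} $\rho$ is a subquotient of $\ind_P^G\tau$ for some irreducible subquotient $\tau$ of $\sigma_{C^{alg}}$. Since $\tau$ is admissible by Fact~\ref{fact adm}, this contradicts the supercuspidality of $\rho$.
\end{proof}

\end{document}
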